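\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\title{A short proof of periodic homogenisation for $P(\phi)_2$}
\author{Claude}
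\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Xu that the dynamical $P(\phi)_2$ model with rapidly oscillating periodic coefficients converges to its homogenised counterpart. The proof uses no rate of homogenisation, and it treats the nonlinear equation without energy estimates or compactness.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a simpler proof of the main theorem of Chen and Xu \cite{CX23}, which identifies the limit as $\eps\to0$ of the solution to
\begin{equation}\label{eq:main}
\partial_t\phi_\eps=\lL_\eps\phi_\eps-\phi_\eps^{\diamond N}+\xi\;,\qquad N=2n-1\;.
\end{equation}
Here $n\ge1$ is an integer, $\xi$ is space-time white noise, $\diamond$ denotes a Wick power, and $\lL_\eps=\Div(a(\cdot/\eps)\nabla)$. All evolution equations are posed on a bounded, connected, open set $\dD\subset\R^2$ with smooth boundary, with zero Dirichlet condition. The hypothesis on $a$ is that of \cite{CX23}.

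\begin{assumption}\label{as:a}
The map $a:\R^2\to\R^{2\times2}$ is H\"older continuous and $1$-periodic, and its values are symmetric and uniformly positive definite.
\end{assumption}

Let $\chi_k$ be the periodic mean-zero solution of $\Div(a(e_k+\nabla\chi_k))=0$. The homogenised operator is
\[
\lL_0=\Div(\widehat a\nabla)\;,\qquad \widehat a\,e_k=\int_{\T^2}a\,(e_k+\nabla\chi_k)\dd y\;,\qquad k=1,2\;.
\]
From now on $\eps$ ranges over $[0,1]$, so that \eqref{eq:main} includes the homogenised equation.

Solutions of \eqref{eq:main} are only distributions, and the equation is interpreted following Da Prato and Debussche \cite{DPD03}. Let $\psi_\eps$ be the stationary solution of $\partial_t\psi_\eps=\lL_\eps\psi_\eps+\xi$, and let $\psi_\eps^{\diamond m}$ be its Wick powers, with $\psi_\eps^{\diamond0}=1$. By definition, the solution of \eqref{eq:main} is $\phi_\eps=\psi_\eps+u_\eps$, where
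\begin{equation}\label{eq:u}
\partial_tu_\eps=\lL_\eps u_\eps-\sum_{k=0}^{N}\binom Nk\psi_\eps^{\diamond(N-k)}u_\eps^k\;,\qquad u_\eps(0)=\phi_\eps(0)-\psi_\eps(0)\;,
\end{equation}
in the mild sense recalled in Section~\ref{sec:remainder}. Starting from mollified noise, one arrives at $\phi_0$ by homogenising first and renormalising afterwards. The theorem says that the opposite order has the same outcome.

\begin{thm}[{\cite[Theorem~1.2]{CX23}}]\label{th:main}
Suppose that Assumption~\ref{as:a} holds. Let $T>0$, $\kappa\in(0,1)$ and $0<\beta\le\frac1{8n^2}$. Then $\psi_\eps\to\psi_0$ in probability in $\cC([0,T];\cC^{-\kappa}(\dD))$. For every $\eps\in[0,1]$ and $\phi_\eps(0)\in\cC^{-\beta}(\dD)$, equation \eqref{eq:u} has almost surely a unique mild solution on $[0,T]$. If $\phi_\eps(0)\to\phi_0(0)$ in $\cC^{-\beta}(\dD)$, then for every $p>0$,
\begin{equation}\label{eq:goal}
\lim_{\eps\to0}\E\Big(\sup_{0<t\le T}t^{\frac{1+\beta}2}\|u_\eps(t)-u_0(t)\|_{\cC^{1-\kappa}(\dD)}\Big)^p=0\;.
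\end{equation}
The limit $\phi_0=\psi_0+u_0$ solves the dynamical $\phi^{2n}_2$ model with operator $\lL_0$ and initial value $\phi_0(0)$.
\end{thm}

In \cite{CX23}, both $\beta$ and $\kappa$ are required to be small in terms of $n$. Our proof also covers random initial data, which may depend on $\xi$, provided that they converge in $L^p(\Omega;\cC^{-\beta}(\dD))$ for all finite $p$.

The proof in \cite{CX23} starts from rates of convergence for the semi-groups and their kernels. It bounds the remainder by $L^{2m}$ energy inequalities in the manner of Mourrat and Weber \cite{MW17}, and raises these to Lipschitz bounds with a fractional Gagliardo--Nirenberg inequality. A limit is then extracted by compactness and identified through the adjoint problem. Independently, Hairer and Singh \cite{HS23} treated $\phi^4_2$ on the torus with space-time periodic coefficients. Using quantitative kernel estimates, they obtain joint limits in the oscillation and mollification scales, with explicit counterterms. Homogenisation of more singular equations is studied in \cite{CFX24,CX24,HS25}.

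Our proof rests on three observations.
\begin{enumerate}
\item The norm of $f$ in $\cC^{-\beta}$ is comparable to the best constant in
\[
|\scal{f,\varphi}|\le C\|\varphi\|_{L^1}^{1-\beta}\|\nabla\varphi\|_{L^1}^\beta\;.
\]
The product and smoothing estimates follow at once. They come in a form where qualitative convergence of the heat kernels is enough.
\item Let $Y$ be the remainder and $A=\sup|Y|$. Adding the mass $\mu=NA^{N-1}$ to both sides of the equation makes the nonlinearity $\mu y-y^N$ monotone on the range of $Y$. Duhamel's formula then bounds $A$ in a few lines.
\item Instead of comparing the remainder with its limit, we compare it with the solution of the \emph{linear} oscillating equation driven by the limiting nonlinearity. That function is an approximate fixed point, so the contraction which gives existence also gives convergence.
\end{enumerate}

Several ingredients are borrowed. From \cite{CX23} we keep the decomposition of $u_\eps$, the Lipschitz solution space, and the use of $L^p$ norms of covariances. The first observation is a dual form of an interpolation inequality in \cite{MW17}, which \cite{CX23} uses in its energy estimate. Maximum principles at a solution-dependent scale were applied to $\phi^4$ models by Gubinelli and Hofmanov\'a \cite{GH19} and by Moinat and Weber \cite{MoW20}; see also \cite{JP21}. Our mass replaces their frequency decomposition or mollification. Adding a mass to gain monotonicity is a classical device from monotone iteration \cite{Sat72}. The exponentially weighted norm in Lemma~\ref{lem:truncated} is Bielecki's \cite{Bie56}, and Wick powers are estimated through the Bessel kernel as in \cite{GKO18}.

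\begin{rmk}
We quote two facts from homogenisation theory, both linear and elliptic: the convergence of $\lL_\eps^{-1}$ to $\lL_0^{-1}$, and the Lipschitz estimate of Avellaneda and Lin. On the way to Theorem~\ref{th:main}, \cite{CX23} also obtains a rate for the Wick powers and moment bounds uniform over $t\ge0$. These are not part of the theorem, and we neither use nor reprove them.
\end{rmk}

\subsection*{Organisation of the article}

Section~\ref{sec:linear} treats the Wick powers. Section~\ref{sec:remainder} is deterministic and solves the remainder equation, with bounds uniform in $\eps$. Section~\ref{sec:convergence} passes to the limit. Appendix~\ref{app:green} states the linear results we quote and derives the semi-group bounds. Appendix~\ref{app:functional} proves the two inequalities for negative H\"older norms.

\subsection*{Notations}

The time $T$ is fixed. Constants implicit in $\lesssim$ may depend on $a$, $\dD$, $n$, $T$ and the exponents involved, but never on $\eps$. We write $P^\eps_t=e^{t\lL_\eps}$ for the Dirichlet semi-group and $G_\eps(t;x,y)$ for its kernel. The conjugate exponent of $p$ is $p'$, and $\|\cdot\|_\infty$ is the supremum over all variables.

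Function spaces are over $\dD$ unless stated otherwise. The space $\Lip=W^{1,\infty}(\dD)$ is a Banach algebra under $\|v\|_\Lip=\|v\|_\infty+\|\nabla v\|_\infty$, and
\begin{equation}\label{eq:interpolation}
\|v\|_{\cC^{1-\kappa}}\lesssim\|v\|_\infty^{\kappa}\|v\|_\Lip^{1-\kappa}\;.
\end{equation}
For $\alpha\in(0,1)$ and a distribution $f$ on $\dD$, we set
\[
\|f\|_{\cC^{-\alpha}}=\sup\lambda^\alpha|\scal{f,\varphi_x^\lambda}|\;,\qquad\varphi_x^\lambda(y)=\lambda^{-2}\varphi\big((y-x)/\lambda\big)\;.
\]
The supremum runs over $x\in\dD$, $\lambda\in(0,1)$ and smooth $\varphi$ supported in the unit ball, such that $\|\varphi\|_{\cC^1}\le1$ and $\varphi^\lambda_x$ is supported in $\dD$.

\section{The linear solution and its Wick powers}\label{sec:linear}

For $m\ge1$, the random variable $\scal{\psi_\eps^{\diamond m}(t),\varphi}$ is the $m$-fold Wiener--It\^o integral against $\xi$ of
\[
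(r_i,z_i)_{i\le m}\mapsto\int_\dD\varphi(x)\prod_{i=1}^m\mathbf 1_{r_i<t}\,G_\eps(t-r_i;x,z_i)\dd x\;.
\]
This section proves the following statement.

\begin{thm}\label{thm:wick}
Let $m\ge1$, $\kappa\in(0,1)$ and $p\in[1,\infty)$. Then $\psi_\eps^{\diamond m}$ is bounded in $L^p(\Omega;\cC([0,T];\cC^{-\kappa}))$ uniformly in $\eps$, and converges in this space to $\psi_0^{\diamond m}$ as $\eps\to0$.
\end{thm}

For $\eps,\eta\in[0,1]$ and $\tau\ge0$, the Wiener--It\^o isometry reads
\begin{equation}\label{eq:isometry}
\E\big[\scal{\psi_\eps^{\diamond m}(t+\tau),\varphi}\scal{\psi_\eta^{\diamond m}(t),\varphi}\big]=m!\iint_{\dD^2}\varphi(x)\varphi(y)\,\rho_{\eps,\eta}^m(\tau;x,y)\dd x\dd y\;,
\end{equation}
where
\[
\rho_{\eps,\eta}(\tau)=\int_0^\infty Q_r\dd r\;,\qquad Q_r(x,y)=\int_\dD G_\eps(r+\tau;x,z)\,G_\eta(r;y,z)\dd z\;.
\]

\begin{lem}\label{lem:rho}
Let $m\ge1$ and $\ell\in(1,\infty)$. In the norm of $L^\ell(\dD^2)$,
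\[
\|\rho^m_{\eps,\eta}(\tau)\|\lesssim1\;,\qquad
\|\rho^m_{\eps,\eps}(0)-\rho^m_{\eps,\eps}(\tau)\|\lesssim\tau^{\frac1{m\ell}}\;,\qquad
\lim_{\eps,\eta\to0}\|\rho^m_{\eps,\eta}(0)-\rho^m_{0,0}(0)\|=0\;.
\]
\end{lem}

\begin{proof}
By H\"older's inequality, the claims follow from the case $m=1$ with $m\ell$ in place of $\ell$. So let $m=1$. By \eqref{eq:gauss}, we have $0\le Q_r\lesssim r^{-1}e^{-cr}$ and $\int Q_r(x,y)\dd y\le1$. Hence
\begin{equation}\label{eq:Q}
\|Q_r\|_{L^\ell(\dD^2)}\lesssim\big(r^{-1}e^{-cr}\big)^{1-\frac1\ell}\;.
\end{equation}
The right side is integrable on $(0,\infty)$, which gives the first claim. If $\eta=\eps$, then $Q_r=G_\eps(2r+\tau)$. Thus $\rho_{\eps,\eps}(0)-\rho_{\eps,\eps}(\tau)=\int_0^{\tau/2}G_\eps(2r)\dd r$, and \eqref{eq:Q} gives the second claim. Finally, for $\tau=0$ and fixed $r>0$, Lemma~\ref{lem:green} shows that $Q_r\to G_0(2r)$ uniformly as $\eps,\eta\to0$. The third claim follows from \eqref{eq:Q} and dominated convergence.
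\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wick}]
Write $\Psi_\eps=\psi_\eps^{\diamond m}$. Fix $\ell>4/\kappa$ and put $\gamma=\frac1{2m\ell}$. We may assume $p>2/\gamma$. By \eqref{eq:isometry}, H\"older's inequality and Lemma~\ref{lem:rho}, the variable $\scal{\Psi_\eps(t),\varphi}$ is well defined for $\varphi\in L^{\ell'}$, and uniformly over $\|\varphi\|_{L^{\ell'}}\le1$,
\begin{gather*}
\E|\scal{\Psi_\eps(t),\varphi}|^2\lesssim1\;,\qquad
\E|\scal{\Psi_\eps(t)-\Psi_\eps(s),\varphi}|^2\lesssim|t-s|^{2\gamma}\;,\\
\E|\scal{\Psi_\eps(t)-\Psi_0(t),\varphi}|^2\to0\;.
\end{gather*}

Extend $\Psi_\eps$ by zero to $\R^2$, that is, let it act on test functions through their restrictions to $\dD$. Let $J$ be the kernel of $(1-\Delta)^{-\kappa/4}$ on $\R^2$, and let $W=W^{-\kappa/2,p}(\R^2)$ be the space with norm $\|J*f\|_{L^p(\R^2)}$. Since $|J(x)|\lesssim|x|^{\kappa/2-2}e^{-|x|/2}$ and $(2-\kappa/2)\ell'<2$, we have $\|J(x-\cdot)\|_{L^{\ell'}(\dD)}\lesssim e^{-|x|/2}$. Take $\varphi=J(x-\cdot)$ above, use the equivalence of moments in a fixed Wiener chaos \cite[Chapter~1]{Nua06}, and integrate over $x\in\R^2$. This gives
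\[
\E\|\Psi_\eps(t)\|_W^p\lesssim1\;,\quad
\E\|\Psi_\eps(t)-\Psi_\eps(s)\|_W^p\lesssim|t-s|^{p\gamma}\;,\quad
\E\|\Psi_\eps(t)-\Psi_0(t)\|_W^p\to0\;.
\]
By Kolmogorov's criterion, $\Psi_\eps$ has a version bounded in $L^p(\Omega;\cC^{\gamma/2}([0,T];W))$ uniformly in $\eps$. For a finite grid $(t_i)$ of mesh $\delta$ in $[0,T]$, we therefore have
\[
\E\sup_{t\in[0,T]}\|\Psi_\eps(t)-\Psi_0(t)\|_W^p\lesssim\sum_i\E\|\Psi_\eps(t_i)-\Psi_0(t_i)\|_W^p+\delta^{p\gamma/2}\;.
\]
Let $\eps\to0$ and then $\delta\to0$. Since $\kappa/2+2/p<\kappa$, Sobolev embedding and restriction map $W$ continuously into $\cC^{-\kappa}(\dD)$, and the theorem follows.
\end{proof}

\section{The equation for the remainder}\label{sec:remainder}

Fix $0<\beta\le\frac1{8n^2}$, and define $\theta=(n+1)\beta$ and $\frac1q=\theta-\frac\beta2$. Then
\begin{equation}\label{eq:exponents}
n\beta q<1\;,\qquad\theta\le\tfrac14\;,\qquad(N-1)\theta+2N\beta=(2n^2+4n-4)\beta\le\tfrac12\;.
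\end{equation}
For $\tau\in(0,T]$, let
\[
\xX_\tau=\cC([0,\tau];\Lip)\;,\qquad\rR_\tau=L^q((0,\tau);\cC^{-\beta})\;.
\]
We omit the index when $\tau=T$. For $\mu\ge0$, set
\[
(I_\eps^\mu R)(t)=\int_0^te^{-\mu(t-r)}P^\eps_{t-r}R(r)\dd r\;,\qquad I_\eps=I_\eps^0\;.
\]
Given $g=(g^{(0)},\dots,g^{(N-1)})\in\rR^N$, we consider the equation
\begin{equation}\label{eq:Y}
Y=-I_\eps F_g(Y)\;,\qquad F_g(Y)=Y^N+\sum_{k=0}^{N-1}g^{(k)}Y^k\;.
\end{equation}
By the product estimate \eqref{eq:product}, $F_g$ maps $\xX_\tau$ into $\rR_\tau$.

To relate this to \eqref{eq:u}, write $u_\eps=h_\eps+Y_\eps$ with $h_\eps(t)=P_t^\eps u_\eps(0)$. The sum in \eqref{eq:u} then equals $F_{g_\eps}(Y_\eps)$, where
\begin{equation}\label{eq:g}
g_\eps^{(k)}=\binom Nk\sum_{j=0}^{N-k}\binom{N-k}j\psi_\eps^{\diamond(N-k-j)}h_\eps^j\;.
\end{equation}
We check in Section~\ref{sec:convergence} that $g_\eps\in\rR^N$. We call $u_\eps$ a \emph{mild solution} of \eqref{eq:u} if $Y_\eps\in\xX$ solves \eqref{eq:Y} with $g=g_\eps$. This is the formulation of \cite{CX23}. There $Y_\eps$ is only asked to be bounded in $\Lip$, but continuity in time then follows from Lemma~\ref{lem:schauder}.

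In the rest of this section, $g$ is arbitrary and $M\ge1$ is any number with $\sum_k\|g^{(k)}\|_\rR\le M$.

\begin{thm}\label{thm:remainder}
Equation \eqref{eq:Y} has exactly one solution $Y\in\xX$, and $\|Y\|_\xX\lesssim M^{10N}$. Moreover, every $Z\in\xX$ with $\|Z\|_\xX\le K$ satisfies
\begin{equation}\label{eq:stability}
\|Y-Z\|_\xX\le C(M,K)\,\|Z+I_\eps F_g(Z)\|_\xX\;,
\end{equation}
where $C(M,K)$ does not depend on $\eps$ or on $g$.
\end{thm}

Existence and the a priori bound both rely on the following linear estimate.

\begin{lem}\label{lem:schauder}
The operator $I_\eps^\mu$ maps $\rR_\tau$ into $\xX_\tau$. Uniformly in $\mu\ge0$ and $\tau\le T$,
\[
\|I_\eps^\mu R\|_\infty\lesssim(1+\mu)^{\theta-1}\|R\|_{\rR_\tau}\;,\qquad
\|I_\eps^\mu R\|_{\xX_\tau}\lesssim(1+\mu)^{\theta-\frac12}\|R\|_{\rR_\tau}\;.
\]
Furthermore, $\|I_\eps R-I_0R\|_\infty\to0$ as $\eps\to0$ for each $R\in\rR$.
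\end{lem}

\begin{proof}
For $b\in\{\frac\beta2,\frac{1+\beta}2\}$ we have $b+\frac1q\le\theta+\frac12<1$. Hence, by scaling,
\[
\|e^{-\mu r}r^{-b}\|_{L^{q'}(0,T)}\le e^T\|e^{-(1+\mu)r}r^{-b}\|_{L^{q'}(0,\infty)}\lesssim(1+\mu)^{b+\frac1q-1}\;.
\]
The two bounds follow from \eqref{eq:smoothing} and H\"older's inequality in time. The function $I_\eps^\mu R$ is continuous with values in $\Lip$, being the convolution of an operator-valued $L^{q'}$ function with an $L^q$ function. Finally, by \eqref{eq:difference},
\[
\|I_\eps R-I_0R\|_\infty\lesssim\|\omega_\eps(r)r^{-\beta/2}\|_{L^{q'}(0,T)}\|R\|_\rR\;,
\]
which tends to zero by dominated convergence.
\end{proof}

\subsection{The truncated equation}

For $K\ge1$, let $\pi_Kv=Kv/\max(K,\|v\|_\Lip)$. This is the radial retraction of $\Lip$ onto its ball of radius $K$, and it is $2$-Lipschitz. Applying it at each time, we define $\Gamma Y=-I_\eps F_g(\pi_KY)$.

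\begin{lem}\label{lem:truncated}
The map $\Gamma$ has a unique fixed point $Y\in\xX$, and every $Z\in\xX$ satisfies $\|Y-Z\|_\xX\le C(M,K)\|Z-\Gamma Z\|_\xX$.
\end{lem}

\begin{proof}
By \eqref{eq:product}, for $Y,Z\in\xX$,
\[
\|F_g(\pi_KY)(t)-F_g(\pi_KZ)(t)\|_{\cC^{-\beta}}\lesssim K^{N-1}\Big(1+\sum_k\|g^{(k)}(t)\|_{\cC^{-\beta}}\Big)\|Y(t)-Z(t)\|_\Lip\;.
\]
Give $\xX$ the equivalent norm $\|Y\|_{(\mu)}=\sup_te^{-\mu t}\|Y(t)\|_\Lip$. Since $e^{-\mu t}(I_\eps R)(t)=I_\eps^\mu(e^{-\mu\cdot}R)(t)$, Lemma~\ref{lem:schauder} yields
\[
\|\Gamma Y-\Gamma Z\|_{(\mu)}\lesssim(1+\mu)^{\theta-\frac12}MK^{N-1}\|Y-Z\|_{(\mu)}\;.
\]
Choose $\mu=\mu(M,K)$ so large that $\Gamma$ is $\frac12$-Lipschitz. It then has a unique fixed point $Y$, and $\|Y-Z\|_{(\mu)}\le\frac12\|Y-Z\|_{(\mu)}+\|\Gamma Z-Z\|_{(\mu)}$. The claim follows with $C(M,K)=2e^{\mu T}$.
\end{proof}

\subsection{The a priori bound}

\begin{lem}\label{lem:apriori}
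If $Y\in\xX_\tau$ solves \eqref{eq:Y} on $[0,\tau]$, then $\|Y\|_{\xX_\tau}\le C_0M^{10N}$, where $C_0$ does not depend on $\eps$, $\tau$, $g$ or $M$.
\end{lem}

\begin{proof}
Set
\[
A=\max(1,\|Y\|_\infty)\;,\qquad B=\max(1,\|Y\|_{\xX_\tau})\;,\qquad R=\sum_{k=0}^{N-1}g^{(k)}Y^k\;.
\]
For $k\le N-1$ we have $\|Y^k\|_\infty\le A^{N-1}$ and $\|Y^k\|_{\xX_\tau}\lesssim A^{N-1}B$. So \eqref{eq:product} gives
\begin{equation}\label{eq:R}
\|R\|_{\rR_\tau}\lesssim MA^{N-1}B^\beta\;.
\end{equation}
Since $Y=-I_\eps(Y^N+R)$ and $\beta\le\frac12$, Lemma~\ref{lem:schauder} gives $B\lesssim MA^NB^{1/2}$, that is,
\begin{equation}\label{eq:B}
B\lesssim M^2A^{2N}\;.
\end{equation}
It remains to show that $A\lesssim M^4$. We may assume $A=\|Y\|_\infty$, since otherwise $A=1$.

Take $\mu=NA^{N-1}$. By the semi-group property and Fubini's theorem, $I_\eps=I_\eps^\mu+\mu I_\eps^\mu I_\eps$. Applying this identity to $Y^N+R$, we get
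\[
Y=I_\eps^\mu(\mu Y-Y^N)-I_\eps^\mu R\;.
\]
The function $y\mapsto\mu y-y^N$ is odd and non-decreasing on $[-A,A]$, so $|\mu Y-Y^N|\le\mu A-A^N$. As $P_t^\eps$ is a contraction on $L^\infty$, we also have $\|I_\eps^\mu f\|_\infty\le\mu^{-1}\|f\|_\infty$. Therefore
\[
A\le\frac{\mu A-A^N}\mu+\|I_\eps^\mu R\|_\infty=A-\frac AN+\|I_\eps^\mu R\|_\infty\;.
\]
Using Lemma~\ref{lem:schauder}, \eqref{eq:R}, \eqref{eq:B} and \eqref{eq:exponents} in turn, we conclude that
\[
A\lesssim\mu^{\theta-1}\|R\|_{\rR_\tau}\lesssim MA^{(N-1)\theta}B^\beta\lesssim M^2A^{(N-1)\theta+2N\beta}\le M^2A^{\frac12}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
We may enlarge $K$ so that $K>1+C_0M^{10N}$. Let $Y$ be the fixed point of $\Gamma$. The function $t\mapsto\|Y(t)\|_\Lip$ is continuous and starts at zero. If it reached $K$, for the first time at $\tau$, then $Y$ would solve \eqref{eq:Y} on $[0,\tau]$, contradicting Lemma~\ref{lem:apriori}. Hence $Y$ solves \eqref{eq:Y} on $[0,T]$.

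By Lemma~\ref{lem:apriori}, every solution has norm at most $C_0M^{10N}$. It is thus a fixed point of $\Gamma$, and so equals $Y$. Finally, $\Gamma Z=-I_\eps F_g(Z)$ when $\|Z\|_\xX\le K$, so \eqref{eq:stability} follows from Lemma~\ref{lem:truncated}.
\end{proof}

\section{Convergence to the homogenised solution}\label{sec:convergence}

The randomness enters \eqref{eq:u} only through
\[
\Xi_\eps=\big(u_\eps(0),\psi_\eps^{\diamond1},\dots,\psi_\eps^{\diamond N}\big)\in\eE:=\cC^{-\beta}\times\cC([0,T];\cC^{-\beta})^N\;.
\]
In the next theorem the $\Xi_\eps$ are arbitrary deterministic elements of $\eE$, and the symbols above merely name their components.

\begin{thm}\label{thm:pathwise}
For every $\Xi_\eps\in\eE$, equation \eqref{eq:u} has a unique mild solution, and
\begin{equation}\label{eq:polynomial}
\sup_{0<t\le T}t^{\frac{1+\beta}2}\|u_\eps(t)\|_\Lip\lesssim(1+\|\Xi_\eps\|_\eE)^{10N^2}\;.
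\end{equation}
If $\Xi_\eps\to\Xi_0$ in $\eE$ along a sequence $\eps\to0$, then along that sequence, for every $\kappa\in(0,1)$,
\[
S_\eps:=\sup_{0<t\le T}t^{\frac{1+\beta}2}\|u_\eps(t)-u_0(t)\|_{\cC^{1-\kappa}}\to0\;.
\]
\end{thm}

\begin{proof}
We first prove the bound, then the convergence of $h_\eps$ and $g_\eps$, and lastly that of $Y_\eps$.

\medskip\noindent\textit{Step 1.}
By \eqref{eq:smoothing}, for $0\le j\le N$,
\begin{equation}\label{eq:h}
\|h_\eps^j(t)\|_\infty+t^{\frac12}\|h_\eps^j(t)\|_\Lip\lesssim t^{-\frac{j\beta}2}\|u_\eps(0)\|_{\cC^{-\beta}}^j\;.
\end{equation}
Insert this in \eqref{eq:g} and use \eqref{eq:product}. Since $(j+1)\beta/2\le n\beta$, we find
\begin{equation}\label{eq:gbound}
\|g_\eps^{(k)}(t)\|_{\cC^{-\beta}}\lesssim t^{-n\beta}(1+\|\Xi_\eps\|_\eE)^N\;.
\end{equation}
Moreover $g_\eps^{(k)}$ is continuous on $(0,T]$, and $t^{-n\beta}\in L^q(0,T)$ by \eqref{eq:exponents}. So Theorem~\ref{thm:remainder} applies with $M\lesssim(1+\|\Xi_\eps\|_\eE)^N$. Together with \eqref{eq:h}, this gives existence, uniqueness and \eqref{eq:polynomial}.

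\medskip\noindent\textit{Step 2.}
Suppose now that $\Xi_\eps\to\Xi_0$, and allow constants to depend on $\sup_\eps\|\Xi_\eps\|_\eE$. By Proposition~\ref{prop:semigroup},
\[
\delta_\eps(t):=t^{\frac\beta2}\|h_\eps(t)-h_0(t)\|_\infty\lesssim\|u_\eps(0)-u_0(0)\|_{\cC^{-\beta}}+\omega_\eps(t)\;.
\]
Thus $\delta_\eps$ is uniformly bounded and tends to zero uniformly on compact subsets of $(0,T]$. By \eqref{eq:interpolation} and \eqref{eq:h},
\begin{equation}\label{eq:hconv}
\sup_{0<t\le T}t^{\frac{1+\beta}2}\|h_\eps(t)-h_0(t)\|_{\cC^{1-\kappa}}\lesssim\sup_{0<t\le T}\big(t^{\frac12}\delta_\eps(t)\big)^\kappa\to0\;.
\end{equation}
For fixed $t>0$, the functions $h_\eps^j(t)$ are bounded in $\Lip$ and converge uniformly to $h_0^j(t)$. Hence $g_\eps^{(k)}(t)\to g_0^{(k)}(t)$ in $\cC^{-\beta}$, by \eqref{eq:product}. By \eqref{eq:gbound} and dominated convergence, $g_\eps\to g_0$ in $\rR^N$.

\medskip\noindent\textit{Step 3.}
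Let $R_0=F_{g_0}(Y_0)$, so that $Y_0=-I_0R_0$, and define
\[
Z_\eps=-I_\eps R_0\;.
\]
By Lemma~\ref{lem:schauder}, $Z_\eps$ is bounded in $\xX$ and $\|Z_\eps-Y_0\|_\infty\to0$. So \eqref{eq:product} and Step~2 give
\[
\|F_{g_\eps}(Z_\eps)-R_0\|_\rR\lesssim\sum_k\|g_\eps^{(k)}-g_0^{(k)}\|_\rR+\|Z_\eps-Y_0\|_\infty^{1-\beta}\to0\;.
\]
Now apply \eqref{eq:stability} with $Z=Z_\eps$, and with $M$ and $K$ independent of $\eps$. By Lemma~\ref{lem:schauder},
\[
\|Y_\eps-Z_\eps\|_\xX\lesssim\big\|I_\eps\big(F_{g_\eps}(Z_\eps)-R_0\big)\big\|_\xX\to0\;.
\]
Thus $Y_\eps-Y_0$ is bounded in $\xX$ and tends to zero uniformly. By \eqref{eq:interpolation}, it tends to zero in $\cC([0,T];\cC^{1-\kappa})$. With \eqref{eq:hconv}, this proves $S_\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The convergence of $\psi_\eps$ is the case $m=1$ of Theorem~\ref{thm:wick}. The same theorem with $\beta$ in place of $\kappa$ shows that $\Xi_\eps\in\eE$ almost surely, so $u_\eps$ exists and is unique by Theorem~\ref{thm:pathwise}. It is measurable because, for fixed $\eps$, \eqref{eq:stability} shows that $Y_\eps$ depends continuously on $g_\eps$, and hence on $\Xi_\eps$.

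If the initial data converge, then $\Xi_\eps\to\Xi_0$ in $L^p(\Omega;\eE)$ for all finite $p$. Every sequence $\eps\to0$ therefore has a subsequence along which $\Xi_\eps\to\Xi_0$ almost surely. Along it, $S_\eps\to0$ almost surely by Theorem~\ref{thm:pathwise}, while $\limsup\E S_\eps^{2p}<\infty$ by \eqref{eq:polynomial}. Uniform integrability gives $\E S_\eps^p\to0$ along the subsequence. Since the original sequence was arbitrary, \eqref{eq:goal} follows.

Finally, $u_0$ solves \eqref{eq:u} with $\eps=0$. This is what it means for $\phi_0=\psi_0+u_0$ to solve the dynamical $\phi_2^{2n}$ model with operator $\lL_0$.
\end{proof}

\appendix

\section{Heat kernel and semi-group bounds}\label{app:green}

We quote three classical results on the linear operators. Under Assumption~\ref{as:a}, the constants in them are uniform in $\eps\in[0,1]$.

\medskip\noindent\textit{Gaussian bounds} (\cite[Chapter~3]{Dav89}, and \cite{Dav97} for the time derivative). The kernel $G_\eps$ is non-negative and symmetric. There is $c>0$ such that, for all $t>0$,
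\begin{equation}\label{eq:gauss}
\int_\dD G_\eps(t;x,y)\dd y\le1\;,\qquad\big(G_\eps+t|\partial_tG_\eps|\big)(t;x,y)\lesssim t^{-1}e^{-ct-c|x-y|^2/t}\;.
\end{equation}
Periodicity plays no role here. The factor $e^{-ct}$ comes from the spectral gap given by Poincar\'e's inequality on $\dD$.

\medskip\noindent\textit{The elliptic Lipschitz estimate} (\cite{AL87}; see \cite[Chapters~4 and~5]{She18}). Write $\dD_r(x)=\dD\cap B(x,r)$. If $w\in H_0^1(\dD)$ and both $w$ and $\lL_\eps w$ are bounded, then for $x\in\overline\dD$ and $0<r\le\sqrt T$,
\begin{equation}\label{eq:AL}
\|\nabla w\|_{L^\infty(\dD_r(x))}\lesssim r^{-1}\|w\|_{L^\infty(\dD_{2r}(x))}+r\|\lL_\eps w\|_{L^\infty(\dD_{2r}(x))}\;.
\end{equation}
This form combines the interior and boundary estimates by a covering.

\medskip\noindent\textit{Qualitative homogenisation} (\cite[Chapter~1]{BLP78}). For each $f\in L^2$, we have $\lL_\eps^{-1}f\to\lL_0^{-1}f$ in $L^2$ as $\eps\to0$.

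\medskip
The next lemma is known in much stronger forms \cite{GS15,GSh20,Wan26}. The version we need follows quickly from the three results above.

\begin{lem}\label{lem:green}
For $t\in(0,T]$, we have
\begin{equation}\label{eq:gradient}
|\nabla_xG_\eps(t;x,y)|+|\nabla_yG_\eps(t;x,y)|\lesssim t^{-\frac32}e^{-c|x-y|^2/(2t)}\;.
\end{equation}
As $\eps\to0$, $G_\eps\to G_0$ uniformly on compact subsets of $(0,\infty)\times\overline\dD\times\overline\dD$.
\end{lem}

\begin{proof}
Apply \eqref{eq:AL} with $r=\sqrt t$ to $w=G_\eps(t;\cdot,y)$, for which $\lL_\eps w=\partial_tG_\eps(t;\cdot,y)$. For $z\in\dD_{2r}(x)$ we have $|z-y|^2\ge\frac12|x-y|^2-4t$. So \eqref{eq:gauss} and symmetry give \eqref{eq:gradient}.

The operators $-\lL_\eps^{-1}$ are self-adjoint, non-negative and uniformly bounded, and they converge strongly. Approximating $s\mapsto e^{-t/s}$ by polynomials shows that $P_t^\eps\to P_t^0$ strongly in $L^2$. By \eqref{eq:gauss} and \eqref{eq:gradient}, in which $T$ is arbitrary, the kernels are uniformly bounded and equicontinuous on compact sets. Their only possible limit point is $G_0$, so they converge to it.
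\end{proof}

Since $G_\eps(t;x,\cdot)\in W_0^{1,1}$, Proposition~\ref{prop:duality} allows us to define $P_t^\eps f(x)=\scal{f,G_\eps(t;x,\cdot)}$ for $f\in\cC^{-\beta}$. This function vanishes on $\partial\dD$. The semi-group property persists, because the Chapman--Kolmogorov identity holds as a Bochner integral in $W_0^{1,1}$.

\begin{prop}\label{prop:semigroup}
Let $\beta\in(0,1)$. For $t\in(0,T]$,
\begin{align}
\|P_t^\eps f\|_\infty+t^{\frac12}\|P_t^\eps f\|_\Lip&\lesssim t^{-\frac\beta2}\|f\|_{\cC^{-\beta}}\;,\label{eq:smoothing}\\
\|P_t^\eps f-P_t^0f\|_\infty&\lesssim\omega_\eps(t)\,t^{-\frac\beta2}\|f\|_{\cC^{-\beta}}\;,\label{eq:difference}
\end{align}
where $0\le\omega_\eps\le2$ and $\omega_\eps\to0$ uniformly on compact subsets of $(0,T]$. Moreover, $t\mapsto P_t^\eps$ is continuous on $(0,T]$ in the norm of operators from $\cC^{-\beta}$ to $\Lip$.
\end{prop}

\begin{proof}
By \eqref{eq:gauss} and \eqref{eq:gradient}, the function $\varphi=G_\eps(t;x,\cdot)$ satisfies $\|\varphi\|_{L^1}\le1$ and $\|\nabla\varphi\|_{L^1}\lesssim t^{-1/2}$. Inserting it in \eqref{eq:duality} bounds $\|P_t^\eps f\|_\infty$. Inserting $(G_\eps-G_0)(t;x,\cdot)$ gives \eqref{eq:difference} with
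\[
\omega_\eps(t)=\sup_x\|(G_\eps-G_0)(t;x,\cdot)\|_{L^1}^{1-\beta}\;,
\]
which has the stated properties by Lemma~\ref{lem:green}. Inserting $G_\eps(t;x,\cdot)-G_\eps(t';x,\cdot)$ and using the bound on $\partial_tG_\eps$ shows that $t\mapsto P^\eps_t$ is norm continuous from $\cC^{-\beta}$ to $L^\infty$.

By \eqref{eq:gradient}, $P_s^\eps$ maps $L^\infty$ to $\Lip$ with norm $\lesssim s^{-1/2}$. Now write $P_t^\eps=P_s^\eps P_{t-s}^\eps$. Taking $s=t/2$ completes \eqref{eq:smoothing}, and keeping $s$ fixed gives the continuity into $\Lip$.
\end{proof}

\section{Two functional inequalities}\label{app:functional}

Throughout this appendix, $\alpha\in(0,1)$. We include the proof of the first inequality because the norm of $\cC^{-\alpha}$ only involves test functions supported inside $\dD$.

\begin{prop}\label{prop:duality}
The norm $\|f\|_{\cC^{-\alpha}}$ is comparable to the least constant $C_f$ such that
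\begin{equation}\label{eq:duality}
|\scal{f,\varphi}|\le C_f\,\|\varphi\|_{L^1}^{1-\alpha}\|\nabla\varphi\|_{L^1}^\alpha
\end{equation}
for all $\varphi\in\cC_c^\infty(\dD)$. In particular, each $f\in\cC^{-\alpha}$ extends by continuity to $W_0^{1,1}$, and \eqref{eq:duality} holds there.
\end{prop}

\begin{proof}
Inserting the functions $\varphi_x^\lambda$ in \eqref{eq:duality} gives $\|f\|_{\cC^{-\alpha}}\lesssim C_f$. For the converse, let $\|f\|_{\cC^{-\alpha}}\le1$ and $\varphi\in\cC_c^\infty(\dD)\setminus\{0\}$. Let $d$ be the distance to $\partial\dD$. We have
\[
\|\varphi\|_{L^1(\{d<3\lambda\})}\lesssim\lambda\|\nabla\varphi\|_{L^1}\;,
\]
by integration along normals for small $\lambda$, and by Poincar\'e's inequality otherwise. Fix a smooth $\nu:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Then $\varphi_\lambda=\nu(d/\lambda)\varphi$ satisfies
\[
\|\nabla\varphi_\lambda\|_{L^1}+\|\partial_\lambda\varphi_\lambda\|_{L^1}\lesssim\|\nabla\varphi\|_{L^1}\;.
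\]

Fix a smooth $\zeta$ of integral one supported in the unit ball, and put $\sigma(y)=y\zeta(y)$, so that $\partial_\lambda\zeta_x^\lambda=\Div_x\sigma_x^\lambda$. For $\lambda\in(0,1)$, let $H(\lambda)=\int\varphi_\lambda(x)\scal{f,\zeta_x^\lambda}\dd x$. Then $H(0+)=\scal{f,\varphi}$, and an integration by parts gives
\[
H'(\lambda)=\int\Big(\partial_\lambda\varphi_\lambda(x)\scal{f,\zeta_x^\lambda}-\nabla\varphi_\lambda(x)\cdot\scal{f,\sigma_x^\lambda}\Big)\dd x\;.
\]
Only points with $d(x)\ge2\lambda$ contribute, and at these points both pairings are $O(\lambda^{-\alpha})$. Hence
\[
|\scal{f,\varphi}|\le|H(\lambda)|+\int_0^\lambda|H'(s)|\dd s\lesssim\lambda^{-\alpha}\|\varphi\|_{L^1}+\lambda^{1-\alpha}\|\nabla\varphi\|_{L^1}\;.
\]
Take $\lambda=c_0\|\varphi\|_{L^1}/\|\nabla\varphi\|_{L^1}$. By Poincar\'e's inequality, this is less than $1$ for a suitable $c_0=c_0(\dD)>0$.
\end{proof}

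For $f\in\cC^{-\alpha}$ and $v\in\Lip$, the product is given by $\scal{fv,\varphi}=\scal{f,v\varphi}$. This makes sense since $v\varphi\in W_0^{1,1}$.

\begin{cor}\label{cor:product}
We have
\begin{equation}\label{eq:product}
\|fv\|_{\cC^{-\alpha}}\lesssim\|f\|_{\cC^{-\alpha}}\|v\|_\infty^{1-\alpha}\|v\|_\Lip^\alpha\;.
\end{equation}
\end{cor}

\begin{proof}
Clearly $\|v\varphi\|_{L^1}\le\|v\|_\infty\|\varphi\|_{L^1}$. Leibniz's rule and Poincar\'e's inequality give $\|\nabla(v\varphi)\|_{L^1}\lesssim\|v\|_\Lip\|\nabla\varphi\|_{L^1}$. Now apply Proposition~\ref{prop:duality}, first to $f$ and then to $fv$.
\end{proof}

\end{document}
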